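\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\rms}{\mathrm{rms}\,}

\begin{document}

\title{Resonant growth of entanglement in the Ising chain with a fluctuating transverse field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time growth of entanglement in the quantum Ising chain whose uniform transverse field is redrawn at random from two values after each time step $\tau$. Ro\'osz, Juh\'asz and Igl\'oi predicted semiclassically that the half-chain entropy grows as $t^{1/2}$, or as $t^{3/4}$ if a mode at a band edge is resonant with the time step. We prove that, for any two distinct nonzero fields, one of four laws holds: $t^{1/2}$, $t^{1/2}\ln t$, $t^{2/3}$ or $t^{3/4}$. The logarithm is produced by resonances inside the band. A resonant band edge generically gives the exponent $2/3$, and $3/4$ occurs only if the other Hamiltonian is gapless at the same momentum. In each case the entropy is self-averaging, and its amplitude is an explicit function of the parameters times a universal constant. The results hold for the von Neumann entropy and for the R\'enyi entropies of finite index $\alpha>1/2$. They also give a stretched-exponential upper bound on the typical magnetization.
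\end{abstract}

\maketitle

\section{Introduction}

After a global quench in a homogeneous integrable chain, the entanglement entropy grows linearly in time. This is explained by ballistic pairs of quasiparticles \cite{cc} and has been derived exactly for the XY chain \cite{fc}. Temporal noise changes the picture. A randomly driven Ising chain heats up \cite{ms,nss,mbd}, and noisy free fermions typically entangle diffusively, as $t^{1/2}$ \cite{nahum,dias,swann}. Square-root growth has also been found for their operator entanglement \cite{td}. For white noise that is uniform or periodic in space, Alba introduced models whose modes undergo random $SU(\nu)$ rotations \cite{alba}. The commuting case $\nu=1$ is solved by a stochastic quasiparticle picture \cite{alba,russotto}, and an exact treatment of noisy fermions beyond that picture has appeared very recently \cite{beyond}.

Growth faster than diffusive was found by Ro\'osz, Juh\'asz and Igl\'oi \cite{rji} in an Ising chain whose field switches randomly between two values at multiples of a time $\tau$. If a quasiparticle energy of one of the two Hamiltonians is a positive multiple of $\pi/\tau$, the corresponding mode stays coherent. They called such modes stroboscopic eigenmodes. From a semiclassical argument they predicted $t^{3/4}$ growth whenever such a mode has a quadratic dispersion. For a linear dispersion they predicted $t^{1/2}$, possibly with a logarithmic correction. Their numerical data, taken for two critical Hamiltonians, agree with these exponents. Long-lived modes near isolated momenta were later shown to cause superdiffusive transport in dephasing models \cite{wfr}. Transport, however, can be read off from the noise-averaged state, whereas entanglement cannot. To our knowledge, the entropy in the resonant cases has not been derived.

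In the present paper we obtain the leading asymptotics of the entropy, including the amplitude, for all values of $\tau$. We prove the $t^{3/4}$ law for the parameters simulated in Ref.~\cite{rji}, but show that it fails for noncritical fields, where a resonant band edge generically gives $t^{2/3}$. We also prove that the suspected logarithm is present, and that its power is one. No quasiparticle picture is assumed. Instead, we show that the entropy is almost additive over small windows of momentum, and we identify the limiting random state in each window.

Section \ref{model} defines the model and expresses the entropy in terms of a product of random rotations. In Sec.~\ref{growth} we calculate the diffusion coefficient of each mode, classify its singularities, and derive the results for the entropy and the magnetization. Section \ref{discussion} contains a discussion. The operator estimates and the probabilistic limits are proved in the Appendices.

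\section{Ising dynamics and random rotations}
\label{model}

We consider the infinite chain with the two Hamiltonians
\be
{\cal H}_X=-\frac12\sum_i\sigma^x_i\sigma^x_{i+1}-\frac{h_X}{2}\sum_i\sigma^z_i,\qquad X=A,B,
\ee
where $h_A\ne h_B$ and $h_Ah_B\neq0$. During the $j$th period of length $\tau$ the chain evolves with ${\cal H}_{X_j}$. The labels $X_j$ are independent, with probabilities $p_A,p_B>0$, and the state is observed at the times $t=n\tau$. The initial state is the ground state in a field $h_0\neq\pm1$. This includes the $z$-polarized state ($h_0=\infty$) used in Ref.~\cite{rji}.

We write $\E$ for the noise average and $\rms Z=(\E|Z|^2)^{1/2}$. Constants $C$ may depend on the fixed parameters, but not on $n$ or on the momentum. The matrix of the map $\bm u\mapsto\bm v\times\bm u$ is denoted by $[\bm v]$.

After the Jordan--Wigner transformation, the state is Gaussian and is described by the Majorana correlations $\langle\check a_l\check a_m\rangle=\delta_{lm}+\Gamma_{lm}$. In a suitable basis of the unit cell, the one-particle Hamiltonian at momentum $k$ is $\epsilon_X\bm e_X\cdot\bm\sigma$, where
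\be
\epsilon_X\bm e_X=(\sin k,\,0,\,h_X+\cos k),\qquad \bm e_X=(\sin\varphi_X,\,0,\,\cos\varphi_X).
\ee
The matrix $\Gamma$ acts in momentum space as multiplication by $\bm b_n(k)\cdot\bm\sigma$, with a unit Bloch vector $\bm b_n$. Each period rotates this vector:
\be
\bm b_n=G_n\bm b_0,\qquad G_n=R_{X_n}\cdots R_{X_1},\qquad R_X=e^{\theta_X[\bm e_X]},\qquad\theta_X=2\tau\epsilon_X .
\ee
The initial curve $\bm b_0(k)$ is smooth and periodic, and equals $\pm\hat{\bm z}$ at $k=0,\pi$. The vector $\bm b_n(-k)$ is $\bm b_n(k)$ rotated by $\pi$ about $\hat{\bm z}$, so it suffices to consider $0\le k\le\pi$. On this interval $\theta_X$ and $\varphi_X$ are analytic, even for $h_X=\pm1$, and $\theta_X'\ne0$ in its interior.

Let $\Pi$ project on one half of the chain. The entanglement is determined by the eigenvalues $\pm\nu_j$ of $\Pi\Gamma\Pi$ \cite{vidal}. Since $\Gamma^2=1$, each pair gives four singular values $\sqrt{1-\nu_j^2}$ of $\Pi\Gamma-\Gamma\Pi$. We therefore study
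\be
S(n)=\frac14\Tr f\big(|\Pi\Gamma-\Gamma\Pi|\big).
\label{Sdef}
\ee
The R\'enyi entropy of index $\alpha$ corresponds to
\be
f_\alpha(s)=\frac{1}{1-\alpha}\ln\sum_\pm\Big(\frac{1\pm\sqrt{1-s^2}}{2}\Big)^\alpha ,
\ee
and $\alpha\to1$ gives the von Neumann entropy. For $|h_0|<1$ this identification holds up to a bounded term, which plays no role below.

Our results apply to every $f\ge0$ with $f(0)=0$ and
\be
|f(s)-f(s')|\le C|s-s'|\max(s,s')^{q-1}\qquad\text{for some }q\in(1,2].
\label{fcond}
\ee
This covers $f_\alpha$ for $1/2<\alpha<\infty$, with $q=\min(2\alpha,3/2)$. It also covers $f(s)=s^2$, for which we write $S=S_{\rm lin}$. We set $f(s)=f(1)$ for $s>1$.

\section{Entanglement growth in temporal noise}
\label{growth}

\subsection{Diffusion coefficient of the modes}

The length scale associated with momentum $k$ is $\Lambda_n(k)=\rms\partial_k\bm b_n(k)$. Differentiation gives $R_X^{-1}R_X'=[\bm\eta_X]$ and $G_n^{-1}G_n'=[\bm Y_n]$, with
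\be
\bm\eta_X=\theta_X'\bm e_X+\varphi_X'(R_X^{-1}-1)\hat{\bm y},\qquad
\bm Y_n=\sum_{j=1}^nG_{j-1}^{-1}\bm\eta_{X_j}.
\ee
Thus $|\partial_k\bm b_n|\le|\bm Y_n|+C\le Cn$. For any vector $\bm w$, telescoping gives
\be
\bm Y_n=\sum_{j=1}^nG_{j-1}^{-1}\bm\eta^{\bm w}_{X_j}+\bm w-G_n^{-1}\bm w,\qquad
\bm\eta_X^{\bm w}\equiv\bm\eta_X+(R_X^{-1}-1)\bm w .
\label{telescope}
\ee

We call $X$ \emph{resonant} at $k$ if $\tau\epsilon_X(k)$ is a positive multiple of $\pi$. There are finitely many resonant momenta. All other momenta in $(0,\pi)$ are called \emph{regular}. At a regular momentum, $R_A$ and $R_B$ are nontrivial rotations about different axes, so $\sum_Xp_XR_X^{-1}$ has no nonzero fixed vector. Hence there is a unique $\bm w$ with $\sum_Xp_X\bm\eta^{\bm w}_X=0$, and from now on $\bm w$ denotes this vector.

The sum in Eq.~(\ref{telescope}) is then a martingale, as in the standard method for additive functionals of Markov chains \cite{kv}. Its mean square is $nD$, where $D=\sum_Xp_X|\bm\eta_X^{\bm w}|^2$. Consequently,
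\be
\Lambda_n\le\sqrt{nD}+2|\bm w|+C .
\label{diffbound}
\ee
Up to normalization, $D(k)$ is the momentum-dependent diffusion coefficient known from quantum walks with random coins \cite{ahlbrecht,joye}.

Here it can be found in closed form. Define
\be
\bm V=\sum_Xp_X\theta_X'\bm e_X,\quad V_X=\bm V\cdot\bm e_X,\quad \xi_X=\cot\frac{\theta_X}{2},\quad
\chi=\varphi_B-\varphi_A,\quad \bm e_X^\perp=\hat{\bm y}\times\bm e_X ,
\ee
so that $\sin\chi=(h_A-h_B)\sin k/(\epsilon_A\epsilon_B)$. Write $\bm\zeta=p_A\bm\eta_A^{\bm w}=-p_B\bm\eta_B^{\bm w}$. The component of $\bm\eta_X^{\bm w}$ along $\bm e_X$ is $\theta_X'$, so $\bm\zeta\cdot\bm e_A=p_A\theta_A'$ and $\bm\zeta\cdot\bm e_B=-p_B\theta_B'$. This fixes the part of $\bm\zeta$ in the $xz$ plane. Its length is $|\bm V|/|\sin\chi|$, and
\be
\bm\zeta\cdot\bm e_A^\perp=-V_B/\sin\chi,\qquad\bm\zeta\cdot\bm e_B^\perp=-V_A/\sin\chi .
\ee
Identify the plane normal to $\bm e_X$ with the complex plane through $\bm e_X^\perp\mapsto1$ and $\hat{\bm y}\mapsto i$. There $R_X^{-1}-1$ is multiplication by $e^{-i\theta_X}-1$, whose inverse is $(i\xi_X-1)/2$. Therefore
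\be
\bm w\cdot\bm e_X^\perp+i(w_y+\varphi_X')=\tfrac12(i\xi_X-1)\big(\bm\eta_X^{\bm w}\cdot\bm e_X^\perp+i\,\bm\eta_X^{\bm w}\cdot\hat{\bm y}\big).
\label{transverse}
\ee
Subtracting the imaginary parts for $X=A$ and $B$, we obtain
\be
\zeta_y=2p_Ap_B\chi'-\frac{p_AV_A\xi_B+p_BV_B\xi_A}{\sin\chi},\qquad
D=\frac1{p_Ap_B}\left(\frac{|\bm V|^2}{\sin^2\chi}+\zeta_y^2\right).
\label{D}
\ee
In particular, $D>0$ at regular momenta. The real parts give
\be
\bm w\cdot\bm e_A=-\frac{\zeta_y(p_A\xi_B+p_B\xi_A\cos\chi)}{2p_Ap_B\sin\chi}+O\!\left(\frac{|\bm V|}{\sin^2\chi}\right).
\label{wlong}
\ee
By Eq.~(\ref{transverse}), the part of $\bm w$ normal to $\bm e_A$ is at most $C+C(1+|\xi_A|)\sqrt D$. Altogether,
\be
|\bm w|\le C+C(1+|\xi_A|+|\xi_B|)\sqrt D/|\sin\chi| .
\label{wbound}
\ee

\subsection{Singularities at stroboscopic eigenmodes}
\label{singular}

Consider first a resonance at $k_j\in(0,\pi)$, and put $\delta=|k-k_j|$. Here $\sin\chi\ne0$ and the $\xi_X$ have at most simple poles. Hence
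\be
c_j=\lim_{k\to k_j}|k-k_j|\sqrt{D(k)}
\label{cj}
\ee
is finite. If only $B$ is resonant, for instance, $c_j=2\sqrt{p_A/p_B}\,|V_A/(\theta_B'\sin\chi)|$. If $c_j>0$, Eq.~(\ref{wbound}) gives $|\bm w|\le C\delta^{-2}$. If $c_j=0$, then $D$ is bounded and $|\bm w|\le C/\delta$. Combining Eq.~(\ref{diffbound}) with $\Lambda_n\le Cn$, we find
\begin{align}
\Lambda_n&\le C\min(n,\sqrt n/\delta) &&(c_j>0),\label{Linner}\\
\Lambda_n&\le C\sqrt n+C\min(n,1/\delta)&&(c_j=0).\label{Lmild}
\end{align}

Next consider the band edge $k=0$. The edge $k=\pi$ is reduced to it by $k\to\pi-k$, $h\to-h$ and a fixed rotation. Put $\mu_X=1+h_X$. If $\mu_X\neq0$, we reverse the signs of both $\bm e_X$ and $\theta_X$ if necessary, so that $\bm e_X(0)=\hat{\bm z}$. This changes neither $R_X$ nor $D$. Then $\theta_X$ is even in $k$, $\varphi_X$ is odd, and
\be
\theta_X'=a_Xk+O(k^3),\qquad\varphi_X=\frac k{\mu_X}+O(k^3),\qquad\xi_X=\frac{\gamma_X}{k^2}+O(1).
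\ee
Here $a_X=-2\tau h_X/\mu_X$, and $\gamma_X=4/a_X$ if $X$ is resonant at the edge, while $\gamma_X=0$ otherwise.

At most one Hamiltonian is gapless at the edge. If it is $A$, then $h_A=-1$, $\theta_A=4\tau\sin(k/2)$ and $\varphi_A=(\pi+k)/2$. In that case $\xi_A=O(1/k)$ and $V_B=O(k)$, and we set $\gamma_A=0$.

If neither Hamiltonian is resonant at the edge, these expansions show that $D$ is bounded and $|\bm w|\le C/k$. Equation (\ref{Lmild}) then holds with $\delta=k$.

Suppose now that $B$ is resonant at the edge ($A$ may be resonant too). Then $R_B-1=O(k^2)$, and the bounded vector $\bm w_0=-\varphi_A'\hat{\bm y}$ satisfies
\be
\bm\eta_X^{\bm w_0}=\theta_X'\bm e_X+O(k^2),\qquad X=A,B.
\label{w0}
\ee
We use $\bm w_0$ in Eq.~(\ref{telescope}) and separate the mean of $\bm\eta_X^{\bm w_0}$ from the martingale part. This gives
\be
\Lambda_n\le n|\bm V|+Cnk^2+C\sqrt n .
\label{ballistic}
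\ee
Let $\bar a=p_Aa_A+p_Ba_B$ and $\gamma=p_A\gamma_B+p_B\gamma_A$. If $\mu_A\ne0$ and $\bar a=0$, then $\bm V=O(k^2)$ and $V_X=O(k^3)$. Thus $D$ is bounded, $|\bm w|\le Ck^{-3}$, and
\be
\Lambda_n\le C\sqrt n+C\min(nk^2,k^{-3}).
\label{Lcancel}
\ee

In the remaining cases we call the resonant edge \emph{active}. We then have $\bm V\simeq vk^r\hat{\bm e}$ and $|\sin\chi|\simeq\chi_rk^r$, with two possible types $r$:
\be
\begin{array}{llll}
r=0\quad(\mu_A=0):&v=2\tau p_A,\quad&\hat{\bm e}=\hat{\bm x},&\chi_0=1;\\[2pt]
r=1\quad(\mu_A\ne0,\ \bar a\ne0):\quad&v=|\bar a|,&\hat{\bm e}={\rm sgn}(\bar a)\hat{\bm z},\quad&\chi_1=|\mu_B^{-1}-\mu_A^{-1}|.
\end{array}
\label{types}
\ee
At an active edge $\gamma\ne0$. This remains true when both Hamiltonians are resonant, since then $\gamma=4\bar a/(a_Aa_B)$. Equations (\ref{D}) and (\ref{wlong}) give
\be
\sqrt D\simeq\frac c{k^2},\qquad c=\frac{v|\gamma|}{\chi_r\sqrt{p_Ap_B}},\qquad
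\bm w=\frac{D}{2|\bm V|}\big(\hat{\bm e}+o(1)\big).
\label{edge}
\ee
Indeed, $\bm w\cdot\bm e_A$ is of order $k^{-4-r}$, and the other components are $O(k^{-3-r})$. In terms of the momentum scale
\be
\rho_n=\left(\frac{c^2}{2v^2n}\right)^{1/(2r+4)},
\label{rho}
\ee
Eqs.~(\ref{ballistic}) and (\ref{diffbound}) imply
\be
\Lambda_n\le C(nk^r+\sqrt n),\qquad\text{and}\qquad\Lambda_n\le C\sqrt n/k^2\quad\text{for }k\ge\rho_n .
\label{Ledge}
\ee

\subsection{Entanglement entropy}
\label{entropy}

For a curve $\bm b$ of unit vectors on an interval $I$, define an integral operator on $L^2(I;\mathbb C^2)$ and its entropy by
\be
K_I(k,k')=\frac{(\bm b(k)-\bm b(k'))\cdot\bm\sigma}{2\pi(k-k')},\qquad\Phi[\bm b;I]=\frac12\Tr f(|K_I|).
\ee
The functional $\Phi$ is invariant under affine changes of $k$, under a global rotation of $\bm b$, and under $\bm b\to-\bm b$. We abbreviate $\Phi_n(I)=\Phi[\bm b_n;I]$. Appendix \ref{app:add} proves three properties.

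(i) $S(n)=\Phi_n([0,\pi])+O(\ln n)$. If an interval is cut in two, $\Phi_n$ is additive up to $O(\ln n)$. Both bounds hold for every history of the noise.

(ii) $\E\Phi_n(I)\le C|I|\sup_I\Lambda_n$.

(iii) Let $I_n=\{k_*+\rho_nx:x\in J\}$, where $J$ is a compact interval and $\rho_n>0$ is any sequence. Suppose that $\Lambda_n\le C\ell_n$ on $I_n$ and $\ell_n\rho_n\to\infty$. For $k=k_*+\rho_nx$, consider the magnified curve
\be
u\mapsto G_n(k)^{-1}\bm b_n(k+u/\ell_n).
\label{magnified}
\ee
Suppose that, for almost every pair $(x,x')$, the two magnified curves converge jointly in finite-dimensional distributions to independent curves $\bm\beta_x$ and $\bm\beta_{x'}$. Suppose also that the entropy density $s[\bm\beta_x]=\lim_{M\to\infty}M^{-1}\E\Phi[\bm\beta_x;[0,M]]$ exists. Then
\be
\frac{\Phi_n(I_n)}{\ell_n\rho_n}\longrightarrow\int_Js[\bm\beta_x]\,dx\qquad\text{in }L^1 .
\label{local}
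\ee

Two kinds of limiting curves occur. Both have the form $\bm\beta(u)=g_u(1)\bm b$, where $\bm b$ is a fixed unit vector and $g_u(T)$ is a rotation with $g_u(0)=1$. The \emph{diffusive curve} is defined by the Stratonovich equation
\be
dg_u=u[\circ\,d\bm W]\,g_u ,
\label{gdiff}
\ee
where $\bm W$ is an isotropic Brownian motion in $\mathbb R^3$ with $\E|\bm W(T)|^2=T$. We denote its entropy density by $\kappa$. The \emph{persistent curve} is defined by
\be
\frac{dg_u}{dT}=u[\bm m(T)]\,g_u ,
\label{gpers}
\ee
where $\bm m$ is a Brownian motion on the unit sphere with generator $\frac\lambda2\Delta$. We denote its entropy density by $F_0(\lambda)$ if $\bm m(0)\perp\bm b$, and by $F_1(\lambda)$ if $\bm m(0)=\pm\bm b$. We set
\be
\kappa^{(r)}=\int_0^\infty x^rF_r(x^{2r+4})\,dx,\qquad r=0,1 .
\label{kappar}
\ee
The constants $\kappa$, $\kappa^{(0)}$ and $\kappa^{(1)}$ depend only on $f$. Appendix \ref{app:const} shows that the densities exist and that the constants are positive.

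Appendix \ref{app:limit} proves the convergence required in (iii) in three situations.

(a) On a compact interval of regular momenta, take $k=x$ and $\ell_n=\sqrt n$. The limit is the diffusive curve at argument $u\sqrt{D(k)}$, with density $\kappa\sqrt{D(k)}$.

(b) At an inner resonance $k_*=k_j$ with $c_j>0$, take $J=\pm[1,2]$, any $\rho_n\to0$ with $n\rho_n^2\to\infty$, and $\ell_n=\sqrt n/\rho_n$. The limit is the diffusive curve at argument $uc_j/|x|$, with density $\kappa c_j/|x|$.

(c) At an active edge $k_*=0$, take $J\subset(0,\infty)$, $\rho_n$ from Eq.~(\ref{rho}), and $\ell_n=nv\rho_n^r$. The limit is the persistent curve with $\lambda=x^{2r+4}$ at argument $ux^r$, with density $x^rF_r(x^{2r+4})$.

It remains to add the contributions. Near a resonance or an edge, we cut the momentum axis into dyadic shells down to the distance $1/n$. Each bound on $\Lambda_n$ in Sec.~\ref{singular} varies by a bounded factor within a shell. By (i) and (ii), the mean contribution of an interval is therefore at most $C$ times the integral of that bound, plus $O(\ln^2n)$.

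By (a), a compact interval $I$ of regular momenta contributes $\kappa\sqrt n\int_I\sqrt D\,dk+o(\sqrt n)$. An $\varepsilon$-neighborhood of a point where Eq.~(\ref{Lmild}) or (\ref{Lcancel}) holds contributes at most $C\varepsilon\sqrt n+O(n^{2/5})$. Such points can thus be ignored.

Near an inner resonance with $c_j>0$, consider the dyadic shells in the range $n^{-1/2}\ln n\le\delta\le1/\ln n$. By (b), each contributes $\kappa c_j\sqrt n\ln2+o(\sqrt n)$. The $L^1$ error is uniform over the shells, because (b) holds for every sequence $\rho_n$, in particular for the one that selects the worst shell at each $n$. There are $(\frac12+o(1))\log_2n$ shells on each side of $k_j$. By Eq.~(\ref{Linner}), the rest of the neighborhood contributes $O(\sqrt n\ln\ln n)$. The total is $(\kappa c_j+o(1))\sqrt n\ln n$.

At an active edge, apply (c) with $J=[\varepsilon,1/\varepsilon]$. By Eq.~(\ref{Ledge}), the ranges $k<\varepsilon\rho_n$ and $k>\rho_n/\varepsilon$ contribute at most $C\varepsilon\ell_n\rho_n+O(\ln^2n)$. The same estimate shows that the integral (\ref{kappar}) converges. Letting $\varepsilon\to0$, we find the contribution $(\kappa^{(r)}+o(1))\,nv\rho_n^{r+1}$.

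This proves our main result. \emph{For all parameters allowed in Sec.~\ref{model}, exactly one of the following laws holds:}
\begin{align}
S(n)&\simeq\kappa\int_0^\pi\!\sqrt{D(k)}\,dk\;\,n^{1/2}&&\text{if no edge is active and no $c_j$ is positive,}\label{law12}\\
S(n)&\simeq\kappa\sum_jc_j\;n^{1/2}\ln n&&\text{if no edge is active and some $c_j$ is positive,}\label{lawlog}\\
S(n)&\simeq\kappa^{(1)}\sum_{\rm edges}(vc^2/2)^{1/3}\,n^{2/3}&&\text{if there are active edges, all of type $r=1$,}\label{law23}\\
S(n)&\simeq\kappa^{(0)}\sum_{\rm edges}(v^2c^2/2)^{1/4}\,n^{3/4}&&\text{if there is an active edge of type $r=0$.}\label{law34}
\end{align}
The last two sums run over the active edges of the stated type. The symbol $\simeq$ means here that the ratio of the two sides tends to one in $L^1$. The laws thus hold both for the average and, in probability, for a single history. The amplitudes do not depend on $h_0$.

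As a first example, take the case simulated in Ref.~\cite{rji}, namely $h_B=-h_A=1$ and $p_A=p_B=1/2$. The two axes are orthogonal for all $k$, and Eq.~(\ref{D}) becomes
\be
D=4\tau^2+\tfrac14(y_+\cot y_+-y_-\cot y_-)^2,\qquad y_+=2\tau\cos\tfrac k2,\quad y_-=2\tau\sin\tfrac k2 .
\ee
For $\tau<\pi/2$, Eq.~(\ref{law12}) applies. If $\tau$ is a multiple of $\pi/2$, both edges are of type $0$, with $v=\tau$ and $c=4$, so
\be
S(n)\simeq2\kappa^{(0)}(8\tau^2)^{1/4}\,n^{3/4}.
\ee
For all other $\tau>\pi/2$,
\be
S(n)\simeq\kappa\sum_{1\le m<2\tau/\pi}\frac{2\pi m}{\sqrt{4\tau^2-\pi^2m^2}}\;n^{1/2}\ln n .
\ee
This includes $\tau=3\pi/4$, where Ref.~\cite{rji} reported an effective exponent of $0.55$.

As a second example, keep $p_A=p_B=1/2$ but take $h_B=-h_A=h>0$ with $h\neq1$. The first resonance occurs at $\tau=\pi/(1+h)$. Both edges are then of type $1$, with $v=2\tau h^2/|1-h^2|$ and $c=2(1+h)$. Hence
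\be
S(n)\simeq2\kappa^{(1)}\left(\frac{4\pi h^2}{|1-h|}\right)^{1/3}n^{2/3}.
\ee
The resonant mode has a quadratic dispersion here, yet the exponent is not $3/4$.

\subsection{Magnetization}

Let the chain start in the $x$-polarized product state, and let $m^x(n)=\langle\sigma_0^x\rangle$. On local observables that are even under the spin flip, this state coincides with the Gaussian state for $h_0=0$. At a fixed time, the Lieb--Robinson bound \cite{lr} gives $(m^x)^2=\lim_{l\to\infty}\langle\sigma_0^x\sigma_l^x\rangle$.

Up to a phase, $\sigma_0^x\sigma_l^x$ is the product of a block $\cal B$ of $2l$ consecutive Majorana operators. Its expectation value is a Pfaffian. If $\pm\nu_j$, with $\nu_j\ge0$, are the eigenvalues of $\Gamma$ restricted to $\cal B$, then
\be
|\langle\sigma_0^x\sigma_l^x\rangle|=\prod_{j=1}^l\nu_j\le\exp\Big(-\frac12\sum_j(1-\nu_j^2)\Big)
=\exp\Big(-\frac14\sum_{i\in{\cal B},\,i'\notin{\cal B}}|\Gamma_{ii'}|^2\Big).
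\ee
As $l\to\infty$, the last sum splits into the contributions of the two ends. A cut between two sites contributes $2S_{\rm lin}$. Moving the cut by one Majorana operator changes this by at most $1$, since the rows of $\Gamma$ have unit norm. Thus, for every history,
\be
|m^x(n)|\le\exp\big(\tfrac14-\tfrac12S_{\rm lin}(n)\big).
\ee
Let $L_n$ be the applicable right-hand side of Eqs.~(\ref{law12})--(\ref{law34}) for $f(s)=s^2$. Its constants are given explicitly in Eqs.~(\ref{kappalin}) and (\ref{kapparlin}). For every $\varepsilon>0$, we conclude that $|m^x(n)|\le e^{-(1/2-\varepsilon)L_n}$ with probability tending to one. In particular, an inner resonance with $c_j>0$ makes the typical magnetization decay faster than $e^{-C\sqrt t}$ for every $C$.

\section{Discussion}
\label{discussion}

We have classified the growth of entanglement in the Ising chain with a dichotomous transverse field. The square-root law (\ref{law12}) arises from Brownian rotations of the modes, a mechanism closely related to that of the white-noise models \cite{alba,beyond}. The other three laws come from the resonances.

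The edge exponents have a simple interpretation. By Eq.~(\ref{edge}), a mode near an active edge has a velocity of order $k^r$ and loses its direction at the rate $2|\bm V|^2/D\sim k^{2r+4}$. The modes that are still coherent at time $t$ fill a window of width $\rho\sim t^{-1/(2r+4)}$ and carry an entropy of order $t\rho^{r+1}$. The argument of Ref.~\cite{rji} uses a rate $k^4$ and a nonzero velocity, which is correct when the other Hamiltonian is gapless at the edge. When both are gapped, the velocity vanishes at the edge. The two one-particle Hamiltonians also commute there, which reduces the rate by another factor $k^2$. Together, these effects turn $3/4$ into $2/3$. Both edge laws require a tuned $\tau$, whereas $t^{1/2}\ln t$ holds on open sets of parameters.

Some questions remain open. For the von Neumann entropy, the three universal constants are defined by convergent limits and bounded from below, but we have no closed form for them. Our estimates do not cover R\'enyi indices $\alpha\le1/2$. For the magnetization we have proved only an upper bound for typical histories. A matching lower bound would require control of the smallest $\nu_j$, and the average magnetization may depend on rare histories.

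\appendix

\section{Additivity in momentum space}
\label{app:add}

Let $\|\cdot\|_p$ denote the Schatten norms. The ordered singular values of compact operators obey Mirsky's inequality, $\sum_j|s_j(K)-s_j(K')|^p\le\|K-K'\|_p^p$ for $p\ge1$ \cite{simon}. With Eq.~(\ref{fcond}) and H\"older's inequality, this gives
\be
|\Tr f(|K|)-\Tr f(|K'|)|\le C\min\Big\{\|K-K'\|_1,\ (\|K\|_q+\|K'\|_q)^{q-1}\|K-K'\|_q\Big\}.
\label{mirsky}
\ee

Let $\bm b$ be a random continuous curve of unit vectors on $I$, with $\rms(\bm b(k)-\bm b(k'))\le\Lambda|k-k'|$, and put $L=\Lambda|I|$. Cut $I$ at a point $a$, and let $O$ be the off-diagonal part of $K_I$. We may scale $|I|$ to one. With $k=a+x$ and $k'=a-y$, the kernel of one block of $O$ is
\be
\frac1{2\pi}\int_0^\infty\!dz\,e^{-zx}e^{-zy}\,\big\{(\bm b(a+x)-\bm b(a))-(\bm b(a-y)-\bm b(a))\big\}\cdot\bm\sigma .
\label{laplace}
\ee
For each $z$, both terms have rank at most two, and their trace norms are bounded by products of $L^2$ norms. The norm of $e^{-zy}$ is at most $C(1+z)^{-1/2}$. The rms norm of $e^{-zx}(\bm b(a+x)-\bm b(a))$ is at most $C(1+z)^{-1/2}\min(1,L/(1+z))$. Hence
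\be
\rms\|O\|_1\le C\int_0^\infty\frac{dz}{1+z}\min\Big(1,\frac L{1+z}\Big)\le C\ln(1+L).
\label{cut}
\ee

\emph{Proof of (i).} For a fixed history, Eq.~(\ref{cut}) applies with $\Lambda=Cn$, so a cut costs $O(\ln n)$. Up to a phase and a unitary conjugation, the commutator in Eq.~(\ref{Sdef}) has the kernel
\be
\frac{(\bm b_n(k)-\bm b_n(k'))\cdot\bm\sigma}{4\pi\sin((k-k')/2)},\qquad k,k'\in[-\pi,\pi].
\ee
On $[-2\pi,2\pi]$, the function $1/(2\sin(x/2))$ equals $x^{-1}-(x-2\pi)^{-1}-(x+2\pi)^{-1}$ plus a smooth remainder. The remainder gives an operator of bounded trace norm. The two shifted poles give off-diagonal blocks for a cut of the periodically continued curve, so their trace norms are $O(\ln n)$. What is left is $K_{[-\pi,\pi]}$. Cutting it at $0$ and using the symmetry $k\to-k$ proves (i).

\emph{Proof of (ii).} Any partition of $I$ into $N$ intervals $I_i$ can be reached by repeatedly halving the number of parts. At level $j$ there are at most $2^j$ cuts, made in disjoint intervals. By Eq.~(\ref{cut}) and concavity, they cost at most $C2^j\ln(1+2^{-j}L)$ on average. Summing over the levels gives
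\be
\E\Big|\Phi[\bm b;I]-\sum_i\Phi[\bm b;I_i]\Big|\le CN\ln(2+L/N).
\label{partition}
\ee
The operator $K_I$ is almost surely Hilbert--Schmidt. Infinite dyadic bisection therefore gives $K_I=\sum_{j\ge0}O_j$, where $O_j$ is a direct sum of $2^j$ operators of the type $O$. By Eq.~(\ref{cut}),
\be
(\E\|O_j\|_q^q)^{1/q}\le CL\,2^{-j(1-1/q)} .
\label{dyadic}
\ee
Thus $\E\Phi\le C\,\E\|K_I\|_q^q\le CL^q$. This yields $\E\Phi\le CL$ for $L\le1$. For $L>1$, the same bound follows from Eq.~(\ref{partition}) with $\lceil L\rceil$ equal parts.

\emph{Proof of (iii).} We first approximate $\Phi$ at fixed $L$. Keep finitely many $O_j$, and restrict the integrals (\ref{laplace}) to $z\le Z$. The resulting operator depends continuously on $\bm b$, from the supremum norm to the trace norm. By Eqs.~(\ref{mirsky}), (\ref{cut}) and (\ref{dyadic}), the mean error in $\Phi$ can be made arbitrarily small, uniformly over all random curves with the given $L$. So $\Phi$ is a uniform $L^1$ limit of bounded continuous functionals.

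The bound on the mean-square increments also makes the curves (\ref{magnified}) tight on $[0,M]$, by Kolmogorov's criterion. Their finite-dimensional convergence is thus convergence in law for the supremum norm.

Now partition $I_n$ with a grid of spacing $M/\ell_n$, and average over the position of the grid. Equation (\ref{partition}), with (ii) for the two end pieces, gives
\be
\frac{\Phi_n(I_n)}{\ell_n\rho_n}=\frac1M\int\Phi_n\big([k,k+M/\ell_n]\big)\,dx+O\!\left(\frac{\ln(2+M)}M+\frac M{\ell_n\rho_n}\right)
\ee
in $L^1$. The integral runs over those $x\in J$ whose window lies in $I_n$. Replace the integrand by its bounded continuous approximation. Its mean converges for almost every $x$, and its covariance tends to zero for almost every $(x,x')$. By dominated convergence, and after removing the approximation, the first term tends in $L^1$ to $M^{-1}\int_J\E\Phi[\bm\beta_x;[0,M]]\,dx$. Finally let $M\to\infty$, using $\E\Phi\le CM$ to dominate the integrand. This proves Eq.~(\ref{local}).

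\section{Local limits of the Bloch vector}
\label{app:limit}

We use two standard limit theorems.

The first is the diffusion approximation (Ref.~\cite{ek}, Chap.~7, Theorems 1.4 and 4.1). Consider processes with convergent initial values and uniformly vanishing jumps. Suppose that their accumulated conditional means and covariances differ by $o(1)$, uniformly in time and in probability, from the time integrals of given drift and diffusion coefficients along the path. If these coefficients define a unique diffusion, the processes converge to it in law.

The second is the linear case of Theorem 5.4 of Ref.~\cite{kp}. Suppose that matrix processes $Z_n$ converge in law to $Z$. Suppose that each $Z_n$ is a martingale plus a process of finite variation, whose mean quadratic variation and mean total variation, respectively, are bounded in $n$. Then the ordered products of $1+\Delta Z_n$ converge in law to the solution of the It\^o equation $dg=dZ\,g$.

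\subsection{Averaging along the random product}

Take two momenta $k,k'$, which may depend on $n$. Let $\varrho$ be a finite-dimensional orthogonal representation of $SO(3)^2$. Write ${\cal R}_X=\varrho(R_X(k),R_X(k'))$ and ${\cal G}_j={\cal R}_{X_j}\cdots{\cal R}_{X_1}$.

Suppose that a closed subgroup $H\subset SO(3)^2$ is topologically generated by limits of words of length $o(\sqrt n)$ in the two pairs $(R_X(k),R_X(k'))$. Let $P_H$ be the Haar average of $\varrho$ over $H$. We claim that
\be
\max_{N\le n}\Big\|\frac1n\sum_{j<N}{\cal G}_j^{-1}(1-P_H)\Big\|\longrightarrow0\qquad\text{in probability}.
\label{average}
\ee

The proof uses the resolvent method of Ref.~\cite{kv}. Put $Q=\sum_Xp_X{\cal R}_X^{-1}$ and
\be
{\cal E}(y)=\langle y,(1-Q)y\rangle=\tfrac12\sum_Xp_X|{\cal R}_X^{-1}y-y|^2 .
\ee
If $U$ represents a word of length $l$, the triangle inequality gives $|U^{-1}y-y|\le Cl\sqrt{{\cal E}(y)}$. For a unit vector $\psi$, let $y$ solve $(1+n^{-1}-Q)y=(U-1)\psi$. Taking the scalar product with $y$ gives
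\be
|y|^2/n+{\cal E}(y)\le Cl\sqrt{{\cal E}(y)} .
\ee
Hence ${\cal E}(y)\le Cl^2$ and $|y|^2\le Cnl^2$. Now
\be
\sum_{j<N}{\cal G}_j^{-1}(U-1)\psi=\frac1n\sum_{j<N}{\cal G}_j^{-1}y+y-{\cal G}_N^{-1}y+\sum_{j<N}{\cal G}_j^{-1}({\cal R}_{X_{j+1}}^{-1}-Q)y .
\ee
The last sum is a martingale whose increments have mean square at most $2{\cal E}(y)$. The rms of the whole expression is therefore at most $Cl\sqrt n$, which is $o(n)$ for $l=o(\sqrt n)$.

The elements $g$ for which $n^{-1}\sum_{j<N}{\cal G}_j^{-1}(\varrho(g)-1)\to0$ in mean square, uniformly in $N\le n$, form a closed subgroup. We have just shown that it contains the generators of $H$. Integrating over $H$ gives the convergence for each $N$. The maximum over $N$ can be included because the sums are Lipschitz in $N/n$. This proves Eq.~(\ref{average}).

We now identify $H$ in the three situations of Sec.~\ref{entropy}.

(a) For almost every $(k,k')$, the numbers $\theta_X(k)$, $\theta_X(k')$ and $2\pi$ are rationally independent for each $X$. Powers of the letter $X$ then approximate arbitrary independent rotations about $\bm e_X(k)$ and $\bm e_X(k')$. The axes of $A$ and $B$ differ, so $H=SO(3)^2$.

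(b) For $s>0$, choose integers $l$ with $l\rho_n\to s$ and $l\theta_X(k_j)\to0$ modulo $2\pi$. This is possible because a rotation of the circle returns to any neighborhood of the origin with bounded gaps. We have $l=o(\sqrt n)$. The word $X^l$ converges to the pair of rotations about $\bm e_X(k_j)$ by the angles $s\theta_X'(k_j)(x,x')$. The Lie algebra of $H$ thus contains $(x\bm a,x'\bm a)$ for every $\bm a$ in the $xz$ plane. Double commutators give $(x^3\bm a,x'^3\bm a)$. For $x^2\ne x'^2$ we obtain $(\bm a,0)$ and $(0,\bm a)$, so again $H=SO(3)^2$.

(c) For $r=0$, take the word $A^l$ with $l=\lfloor s/\rho_n\rfloor=O(n^{1/4})$. It converges to rotations about $\hat{\bm x}$ by the angles $2\tau s(x,x')$. For $r=1$, take $B^l$ with $l=\lfloor s/\rho_n^2\rfloor=O(n^{1/3})$. It converges to rotations about $\hat{\bm z}$ by the angles $\frac12a_Bs(x^2,x'^2)$. For almost every $(x,x')$, we can therefore take for $H$ the torus of independent rotations about $\hat{\bm e}$.

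\subsection{Diffusive limit}

For a momentum increment $\delta$, define $\tilde g_j=G_j(k)^{-1}(1+\delta[\bm w])G_j(k+\delta)$. Expanding $R_X(k)^{-1}R_X(k+\delta)=1+\delta[\bm\eta_X]+O(\delta^2)$, we find
\be
\tilde g_j=(1+G_{j-1}^{-1}E_{X_j}G_{j-1})\,\tilde g_{j-1},\qquad
E_X=\delta[\bm\eta_X^{\bm w}](1+\delta[\bm w])^{-1}+O\big(\delta^2(1+|\bm w|)\big).
\label{recursion}
\ee
This identity remains valid with any other vector in place of $\bm w$.

In cases (a) and (b), take $\delta=(u+o(1))/\sqrt{nD}$. There $1+|\bm w|\le CD$ and $D/n\to0$. Hence $\delta|\bm w|\to0$, and the remainder in $E_X$ is $O(1/n)$.

The martingale $(nD)^{-1/2}\sum_{j\le nT}G_{j-1}^{-1}\bm\eta^{\bm w}_{X_j}$ has increments $O(n^{-1/2})$. Its accumulated conditional covariance is $n^{-1}\sum_jG_{j-1}^{-1}\Sigma\,G_{j-1}$, with a deterministic matrix $\Sigma\ge0$ of unit trace. By Eq.~(\ref{average}), this tends to $T/3$ times the identity. The cross covariance for $k$ and $k'$ has the form $n^{-1}\sum_jG_{j-1}(k)^{-1}\Sigma'G_{j-1}(k')$ with bounded $\Sigma'$, and it tends to zero. The two martingales therefore converge to independent copies of $\bm W$.

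The first term of $E_X$ has mean zero. Its factor $(1+\delta[\bm w])^{-1}$ changes the sum of the increments in Eq.~(\ref{recursion}) only by a martingale of rms $O(\delta|\bm w|)$. The remainder of $E_X$ can be replaced by its mean, at the cost of a martingale of rms $O(n^{-1/2})$. By Eq.~(\ref{average}), its sum then tends, along a subsequence, to $aT$ times the identity for some real $a$.

The second limit theorem shows that $\tilde g$ converges to the solution of $dg=(u[d\bm W]+a\,dT)g$. Since $\delta|\bm w|\to0$, the limit is orthogonal, which forces $a=-u^2/3$. This is the It\^o form of Eq.~(\ref{gdiff}), and it does not depend on the subsequence. The argument applies jointly to finitely many $u$ and to both momenta. Finally,
\be
G_n(k)^{-1}\bm b_n(k+\delta)=\tilde g_n\bm b_0(k)+o(1).
\ee
Setting $\delta=u/\ell_n$ rescales $u$ by $\lim\sqrt{nD}/\ell_n$, which proves (a) and (b).

\subsection{Limit at an active edge}

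Put $k=\rho_nx$ and $\lambda=x^{2r+4}$. Let $\tilde{\bm w}=\bm w-\bm w_0$, and define the unit vectors $\bm m_j=G_j^{-1}\tilde{\bm w}/|\tilde{\bm w}|$. Their increments are exactly
\be
\bm m_j-\bm m_{j-1}=G_{j-1}^{-1}\big(\bm\eta^{\bm w}_{X_j}-\bm\eta^{\bm w_0}_{X_j}\big)/|\tilde{\bm w}| .
\label{mincr}
\ee
Equations (\ref{edge}) and (\ref{rho}) give
\be
\bm m_j=G_j^{-1}\hat{\bm e}+o(1),\qquad n|\bm V|/|\tilde{\bm w}|\to\lambda,\qquad nD/|\tilde{\bm w}|^2\to2\lambda ,
\ee
where the first estimate is uniform in $j$ and in the noise.

By Eq.~(\ref{w0}), the term with $\bm w_0$ in Eq.~(\ref{mincr}) is $O(1/n)$, and its conditional mean is $-(\lambda\bm m_{j-1}+o(1))/n$. The term with $\bm w$ is a martingale increment of size $O(n^{-1/2})$. Since $\zeta_y$ dominates $\bm\zeta$, its conditional covariance is
\be
\frac{2\lambda}{n}\big(G_{j-1}^{-1}\hat{\bm y}\hat{\bm y}^{\sf T}G_{j-1}+o(1)\big).
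\ee
We have $\hat{\bm y}\perp\hat{\bm e}$, so the average of $\hat{\bm y}\hat{\bm y}^{\sf T}$ over $H$ is $\frac12(1-\hat{\bm e}\hat{\bm e}^{\sf T})$. By Eq.~(\ref{average}), the accumulated covariance is $(\lambda/n)\sum_j(1-\bm m_j\bm m_j^{\sf T})+o(1)$. The cross covariance for $k$ and $k'$ averages to zero over $H$.

The drift $-\lambda\bm m$ and the covariance $\lambda(1-\bm m\bm m^{\sf T})$ are those of the spherical Brownian motion with generator $\frac\lambda2\Delta$. Hence the processes $\bm m_{\lfloor nT\rfloor}$ for $k$ and $k'$ converge to independent spherical Brownian motions started at $\hat{\bm e}$.

Now use Eq.~(\ref{recursion}) with $\bm w_0$ in place of $\bm w$, and with $\delta=u/\ell_n$. Since $n\delta^2\to0$, we have $E_X=O(1/n)$ and $\sum_Xp_XE_X=(ux^r[\hat{\bm e}]+o(1))/n$. The sum of the increments therefore converges to $ux^r\int_0^T[\bm m]\,dT'$, and $\tilde g$ converges to the solution of Eq.~(\ref{gpers}) at argument $ux^r$. The initial vector $\bm b_0(0)=\pm\hat{\bm z}$ is perpendicular to $\hat{\bm e}$ for $r=0$ and collinear with it for $r=1$. This proves (c).

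\section{The universal constants}
\label{app:const}

Both limiting curves are stationary up to a global rotation. To see this, note that $g_{u_0}^{-1}g_{u_0+u}$ solves the same equation as $g_u$, driven by $\int g_{u_0}^{-1}\circ d\bm W$ or by $g_{u_0}^{-1}\bm m$. The first process has the law of $\bm W$, because its It\^o correction is proportional to $d\bm W\times d\bm W=0$. The second has the law of $\bm m$, because $\bm m\times\bm m=0$ implies $d(g_{u_0}^{-1}\bm m)=g_{u_0}^{-1}d\bm m$.

Let ${\cal C}(u)=\E\,\bm\beta(u)\cdot\bm\beta(0)$. For the diffusive curve, ${\cal C}(u)=e^{-u^2/3}$. For the persistent curve, $|\partial_u\bm\beta|\le1$. Appendix \ref{app:add} therefore applies to both with $\Lambda=1$. Put $s_M=M^{-1}\E\Phi[\bm\beta;[0,M]]$. Stationarity and Eq.~(\ref{partition}) give
\be
|s_{M'}-s_M|\le C\,\frac{\ln(2+M)}{M}+C\,\frac{M}{M'},\qquad M'\ge M\ge1 .
\ee
The entropy densities thus exist.

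For $f(s)=s^2$ they can be calculated. Up to a phase, $K_I$ is a compression of the commutator of $\bm\beta\cdot\bm\sigma$ with the Hardy projection on the line. Hence $\|K_I\|\le1$ and $\Phi=\frac12\|K_I\|_2^2$, so that
\be
s[\bm\beta]=\frac1{2\pi^2}\int_{-\infty}^\infty\frac{1-{\cal C}(u)}{u^2}\,du .
\label{density}
\ee
For the diffusive curve this gives
\be
\kappa_{\rm lin}=(3\pi^3)^{-1/2}.
\label{kappalin}
\ee

For the persistent curve, let $\Psi(\bm m)=\int_0^\infty e^{-T}\,\E g_u(T)\,dT$, where the motion starts at $\bm m$. The backward equation reads $\Psi-1=\frac\lambda2\Delta\Psi+u\Psi[\bm m]$. It is solved by $\Psi=\psi_0+\psi_1[\bm m]+\psi_2(\bm m\bm m^{\sf T}-\frac13)$, with
\be
\psi_0=1-\tfrac23u\psi_1,\qquad(1+\lambda)\psi_1=u(\psi_0-\tfrac13\psi_2),\qquad(1+3\lambda)\psi_2=u\psi_1 .
\ee
For the two orientations $r=0,1$ of $\bm b$, we find
\be
1-\bm b\cdot\Psi\bm b=\frac{(1-r+2\lambda)\,u^2}{(1+\lambda)(1+3\lambda)+(1+2\lambda)u^2}.
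\label{resolvent}
\ee
By scaling, the curve $g_u(T)\bm b$ has the density $TF_r(\lambda T)$. Its integral against $x^rdx$, with $\lambda=x^{2r+4}$, is $\kappa^{(r)}T^{\omega_r}$, where $\omega_0=3/4$ and $\omega_1=2/3$. We integrate this against $e^{-T}dT$ and use Eqs.~(\ref{density}) and (\ref{resolvent}). All integrands are nonnegative, so the integrations can be interchanged. With $\omega!=\int_0^\infty T^\omega e^{-T}dT$, the result is
\be
\kappa^{(r)}_{\rm lin}=\frac1{2\pi\,\omega_r!}\int_0^\infty\frac{x^r\,(1-r+2\lambda)\,dx}{\sqrt{(1+\lambda)(1+2\lambda)(1+3\lambda)}},\qquad\lambda=x^{2r+4}.
\label{kapparlin}
\ee

Finally, $f_\alpha(s)\ge-\ln\big(\frac12(1+\sqrt{1-s^2})\big)\ge s^2/4$. For every entropy considered here, the three constants are therefore at least one quarter of the values (\ref{kappalin}) and (\ref{kapparlin}). In particular, they are positive.

\end{document}
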